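# A near-quadratic bound for similar copies of a convex polygon amidst polygonal obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a convex $k$-gon and $Q$ a polygonal domain of size $n$. We show that the edge Delaunay triangulation of $Q$ under the distance function of $P$ changes $O(k^2n^{2+\varepsilon})$ times while $P$ rotates, for every $\varepsilon>0$, and that it can change $\Omega(k^2n^2)$ times. The previous upper bound, due to Eom, Lee and Ahn, is slightly more than $k^3n^2$. Consequently, a largest similar copy of $P$ in $Q$ can be found deterministically in $O(k^2n^{2+\varepsilon})$ time. For point obstacles, we replace $n^\varepsilon$ by a polylogarithmic factor.

## 1 Introduction

How large a copy of a given shape fits among given obstacles? The question arises in cutting patterns from flawed material and in motion planning. For a convex shape with fixed orientation, a Voronoi diagram answers it. If the shape may rotate, one can maintain the diagram during the rotation, at a cost governed by the number of times it changes.

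**Polygon placement.** Let $P$ be a convex $k$-gon, and let $Q$ consist of $n$ points and noncrossing segments. Chew and Kedem [5, 6] introduced the approach above and bounded the number of changes by $O(k^4n\lambda_3(n))$, where $\lambda_s$ is the nearly linear Davenport–Schinzel function. Eom, Lee and Ahn [9] lowered this to $O(k^2n^2\lambda_4(k))$, the best bound we know of.

Parametric search avoids enumerating the changes. With it, Sharir and Toledo [17] found a largest copy in $O(k^2n\lambda_4(kn)\log^3(kn)\log\log(kn))$ time, and Agarwal, Aronov and Sharir [2] in $O(kn\lambda_6(kn)\log^3(kn)\log^2n)$ expected time. Faster algorithms exist for convex $Q$ [1, 4, 7]. For a fixed $k$-gon and algebraically moving points, the known bound on the number of changes is $O(k^4n\lambda_s(n))$ [3].

**New result.** We prove that the number of changes is $O(k^2n^{2+\varepsilon})$ (Theorem 14) and can be $\Omega(k^2n^2)$ (Theorem 17). This determines the exponents of both $k$ and $n$. For point obstacles we prove $O(k^2n^2\beta(n)\log^2n)$, where $\beta(n)=\lambda_s(n)/n$ for a constant $s$ (Theorem 16).

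The resulting algorithm is deterministic and quadratic in $k$, whereas the deterministic bounds above are at least cubic in $k$. For point obstacles it is also faster than the randomized algorithm of [2]; for general obstacles it is not. We do not determine whether the true number of changes is $\Theta(k^2n^2)$. When $k=n^{o(1)}$, the bound of [9] is already within $n^{o(1)}$ of our lower bound, and Theorem 14 does not improve it.

**Overview of techniques.** A change corresponds to an empty copy of $P$ with four contacts. We count these copies in three steps.

1. We count the degenerate ones directly, using the hinges of Chew and Kedem.
2. We follow a copy with three contacts and ask how a fourth obstacle can switch the feature of $P$ that it touches. It goes either through the copy (a *pass*) or around it (a *bypass*). Both are counted using the linear size of a Voronoi diagram.
3. We consider consecutive changes that destroy the Voronoi edge of the same two contacts. Between them lies a change in the diagram of a random sample, an object from the first two steps, or a repetition of four contacts. Four contacts can coincide only three times. Obstacles lying between the two contacts need a separate argument.

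Studying the arrangement of a fixed pair, and reducing to the first and last coincidences of a quadruple, are ideas from Rubin's work on Euclidean kinetic Delaunay triangulations [14, 15]. The sampling follows Clarkson and Shor [8].

## 2 Preliminary

### 2.1 Lower envelopes and random samples

The lower envelope of $n$ algebraic arcs of bounded degree has $O(n\beta(n))$ breakpoints, and $\beta(n)=o(\log n)$ [16].

A *$j$-sample* $R$ of a set $S$ of sites contains each site independently with probability $1/j$. We will count objects that are defined by a set $A$ of at most four sites, and are present or absent in each superset of $A$. An *$R$-object* is one that is present in $R\cup A$.

**Lemma 1** (cf. [8]). *If every subset of $S$ has at most $X$ objects, the expected number of $R$-objects is at most $j^4X$.*

*Proof.* Being an $R$-object is independent of the event $A\subseteq R$, which has probability at least $j^{-4}$. If both hold, the object is present in $R$. ∎

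### 2.2 Edge Delaunay triangulations and the algorithm of Chew and Kedem

Put the origin inside $P$, and let $P_\theta$ be $P$ rotated by $\theta$. A *copy* is a set $x+\delta P_\theta$ with $\delta>0$. It *hits* a site if its interior meets the site, and *touches* the site if it meets it without hitting it. It is *free* if it hits no site. The free copies touching two or more sites trace the Voronoi diagram under the $P_\theta$-distance. Its dual for $Q$ is the edge Delaunay triangulation $\mathsf{eDT}_\theta$. "Generic $\theta$" will mean all but finitely many $\theta$.

**Proposition 2** ([10, 13]). *For $m$ disjoint points and segments and generic $\theta$, there are $O(m)$ pairs of sites touched by a common free copy, and $O(m)$ free copies touching three sites. The Voronoi edges consist of $O(km)$ straight pieces.*

As in [6, 9], a *combinatorial change* is a change of an edge of $\mathsf{eDT}_\theta$ or of the label of a face. The label records which features of $P$ touch the sites of the face.

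**Proposition 3** ([6]; see [9, Section 2.3]). *If there are $M$ combinatorial changes, a largest similar copy of $P$ in $Q$ can be found deterministically in $O(kn\log(kn)+M\log n)$ time and $O(kn)$ space.*

### 2.3 Contacts and events

Let $S$ be a set of $n$ pairwise disjoint points and closed segments. A point counts as its own endpoint. Cut the circle of orientations into three equal *thirds*, and further wherever an edge of $P_\theta$ is parallel to a segment. The resulting $O(kn)$ open intervals are the *windows*. Every motion below stays within one window.

Let $h_\theta$ be the support function of $P_\theta$. A site $\sigma$ has one *contact* $C$ for each outer edge normal $u$ of $P_\theta$ and, if $\sigma$ is a segment, for each of its two normals $u$. Set
$$g_C(x,\delta,\theta)=\min_{z\in\sigma}\langle u,z-x\rangle-\delta h_\theta(u).$$
The first kind is a *corner contact* $(z,e)$ of an endpoint with an edge of $P$. The second is a *side contact* $(\sigma,v)$ with a vertex of $P$.

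A copy hits $\sigma$ exactly when all these functions are negative, and meets $\sigma$ exactly when all are nonpositive. It *realizes* $C$ if it meets $\sigma$ and $g_C=0$. Realizing two contacts of one site places a vertex of the copy at an endpoint of the site. This is a *hinge*. Each contact belongs to two hinges.

For fixed $\theta$, the function $g_C$ is affine with gradient $-(u,h_\theta(u))$, and $u/h_\theta(u)$ lies on the boundary of the polar polygon of $P_\theta$. Thus three gradients are dependent exactly when two normals coincide or the three supporting lines share a vertex of $P_\theta$. Dependence and the cyclic order of the normals are constant on a window.

An *event* is a copy realizing four contacts. It is *regular* if these belong to four distinct sites and every three of their gradients are independent. Otherwise it is *irregular*. Let $N(k,n)$ be the maximum number of free events for at most $k$ vertices and $n$ sites. The quantities $N_{\rm irr}$, $N_{\rm pass}$, $N_{\rm byp}$ and $N_{\rm ext}$ below are maxima in the same sense.

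We assume general position, for which algebraically independent coordinates suffice. In particular, no three endpoints are collinear, no two segments are parallel, and no copy realizes five contacts. The four equations of an event meet transversally, and distinct regular events have distinct orientations.

It suffices to bound $N$. The cuts between windows account for $O(k^2n^2)$ changes by Proposition 2. Every other change is witnessed by a free copy with four contacts, a hinge counting twice, and each copy witnesses $O(1)$ changes [6, 9]. Keep the vertices of $Q$ as point sites, shorten its segments slightly, and perturb. By transversality, all witnesses survive as free events of $O(n)$ disjoint sites.

**Pairs and triples.** A *triple* $\tau$ consists of contacts of three distinct sites with independent gradients. Their equations have a unique solution $D_\tau(\theta)$. It is continuous on the window, but need not realize $\tau$.

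A *pair* $\pi$ consists of contacts of two distinct sites with distinct normals. Their equations define a line $L_\pi(\theta)$ in $(x,\delta)$-space, which we orient continuously. The *slope* of another contact $C$ is the derivative of $g_C$ along this line. If it is nonzero, its sign is determined by which of the two arcs between the normals of $\pi$ contains the normal of $C$.

The *chord* of a copy realizing $\pi$ joins its two touching points. It splits the copy into two closed *caps*, one of which may be the chord itself. Contacts with slopes of opposite signs are realized in opposite caps.

**Lemma 4.** *Consider a continuous path of copies that realize $\pi$ and meet a third site $\sigma$. Suppose its first and last copies realize contacts of $\sigma$ with slopes of opposite signs. Then some chord on the path has an endpoint of $\sigma$ in its relative interior.*

*Proof.* The parameters at which $\sigma$ meets one cap or the other form two nonempty closed sets covering the path. So at some parameter $\sigma$ meets both caps and, by convexity, the chord. The ends of the chord lie on other sites.

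Take the first parameter at which $\sigma$ meets the chord. If it is the initial one, $\sigma$ touches the copy at a nonvertex, and hence with an endpoint. Otherwise the intersection is not a proper crossing, as that is an open condition. Again an endpoint lies on the chord. ∎

For four contacts, let $\Phi(\theta)$ be the determinant with rows $(u,\ h_\theta(u),\ \langle u,z\rangle)$. Here $z$ is the endpoint of a corner contact, or any point of the segment of a side contact. This determinant vanishes at each event of these contacts. With the features held fixed, $\Phi$ is a trigonometric polynomial, and Section 4 shows that it has at most three zeros in each third.

A regular event is *first* or *last* if its orientation is the first or last of these zeros, and *extremal* if it is either. Hence **of two regular events in a window with the same contacts, at least one is extremal**.

## 3 The number of changes in $\mathsf{eDT}_\theta$

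### 3.1 Irregular events

**Lemma 5.** *The number of free irregular events is $N_{\rm irr}=O(k^2n^2\beta(n))$.*

*Proof.* There are three kinds.

*Events with a hinge.* Fix one of the $O(kn)$ hinges, placing $v$ at $z$. The copies with this hinge are parametrized by $(\theta,\delta)$ and are nested in $\delta$. At $O(n)$ orientations, another endpoint lies on the line of an edge incident to $v$. Each of these carries $O(1)$ free events with this hinge.

Elsewhere, the scale at which another site is touched is a partial function of $\theta$ made of $O(k)$ algebraic arcs. The free events are breakpoints of the lower envelope of these functions. As in [11], split the circle into $O(k)$ intervals, each meeting $O(n)$ arcs. This gives $O(kn\beta(n))$ events per hinge.

*Events with a side contact at $v$ and corner contacts on both edges incident to $v$.* Shrinking toward $v$ keeps the copy free and preserves these contacts until a hinge appears. Each event with a hinge is reached $O(1)$ times.

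*Events with two corner contacts $(z,e)$ and $(z',e)$.* A *slide* is a maximal segment of free copies, at a fixed orientation, realizing two such contacts and a contact $C$ of a third site. Each remaining event is an end of a slide, so we count slides.

First let $k=O(1)$; this case follows the idea of [6, Lemma 2]. Adding three distant segments that nearly enclose $S$ makes all slides bounded. Order normals counterclockwise from that of $e$. Follow a slide to the end at which a contact $C'$ later than $C$ is realized. Either this event has a hinge, or a slide for $C'$ starts there and $C'$ uses a strictly later feature of $P$. So we reach a hinge in $O(1)$ steps. Since each event is an end of $O(1)$ slides, there are $O(n^2\beta(n))$ slides.

For general $k$, fix $e$ and the feature $f$ of $P$ used by $C$. Let $P'=\operatorname{conv}(e\cup f)$, adding another vertex of $P$ if $f$ is an end of $e$. Each slide of $P$ for $(e,f)$ lies in a slide of $P'$.

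No two lie in the same slide of $P'$. If $f$ is an end of $e$, this holds because the copies are nested. Otherwise, a site separating the two slides meets the relative interior of an intermediate chord by Lemma 4, and so it is hit by the corresponding copy of $P'$. Summing over the $O(k^2)$ choices of $(e,f)$ finishes the proof. ∎

**Corollary 6.** $N(k,n)=O(k^2n^4)$.

*Proof.* Fix four sites. Their window ends and the free irregular events of their subsets cut the circle into $O(k^2)$ intervals. On each interval a triple is realized everywhere or nowhere. By Proposition 2, applied to each three of the sites, only $O(1)$ triples are realized there. Hence the closure of the interval contains $O(1)$ regular events. ∎

### 3.2 Passes and bypasses

Let $\tau$ be a triple realized by $D_\tau$ on $I=[\theta_0,\theta_1]$, where $\theta_0<\theta_1$. Suppose $D_\tau(\theta_0)$ is a regular event whose fourth contact $C$ belongs to $\sigma$. Suppose also that, in the interior of $I$, $D_\tau$ meets no site other than $\sigma$ and those of $\tau$. We call $(\tau,C,I)$

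- a *pass* if $D_\tau$ hits $\sigma$ throughout the interior of $I$, and $D_\tau(\theta_1)$ realizes a contact of $\sigma$ other than $C$;
- a *bypass* if $g_C(D_\tau)>0$ throughout the interior of $I$, and $D_\tau(\theta_1)$ satisfies $g_C=0$ but does not meet $\sigma$.

We count both with the next lemma. A *mark* is a site together with an orientation.

**Lemma 7.** *Fix $m\in\{2,3\}$, a collection of $\mu$ marks, and, for generic $\theta$, a set $E(\theta)$ of fewer than $m$ sites. Consider a family of items $(U,I)$, where $U$ is a set of $m$ sites and $I$ is a closed interval of positive length. Suppose that:*

1. *at every $\theta\in I$, a free copy touches all sites of $U$;*
2. *a generic $\theta$ lies in the intervals of $O(1)$ items with the same $U$;*
3. *each site of $U$ has a mark in $I$, or lies in $E(\theta)$ for all generic $\theta\in I$.*

*Then there are $O(\mu\log n)$ items.*

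*Proof.* Every $I$ contains a mark, because $|E(\theta)|<m$. Consider the items lying in an open range with $t$ marks, and let $\theta^*$ be the median mark.

An item containing $\theta^*$ contains one of two generic orientations just beside it. At either orientation, the sites of all these items come from a set of at most $\min(t+2,n)$ sites. Proposition 2, applied to that set, bounds their number by $O(\min(t,n))$.

The other items lie in two ranges with at most $t/2$ marks each. The recurrence solves to $O(\mu\log n)$. ∎

A hinge *sees* another site $r$ at $\theta$ if a free copy with that hinge and orientation touches $r$. At generic $\theta$, a hinge sees at most one site. For each free event containing the hinge and a contact of $r$, give the hinge a mark for $r$ at that orientation. Over all hinges there are $O(N_{\rm irr})$ marks.

**Lemma 8.** *If a hinge sees $r$ somewhere in $I$ and has no mark for $r$ in $I$, it sees $r$ throughout $I$.*

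*Proof.* Consider the two contacts of the hinge and the realized contact of $r$. If their gradients are dependent, $r$ touches an edge incident to the hinge, and shrinking toward the hinge produces a mark. Otherwise follow their common solution as $\theta$ varies. It remains free and realizes them until a fourth contact appears, which would produce a mark. ∎

**Lemma 9.** *The number of passes is $N_{\rm pass}=O(N_{\rm irr}\log n)$.*

*Proof.* Let $(\tau,C,I)$ be a pass and $r$ a site of $\tau$. We claim that one of the two hinges of $C$ sees $r$ during $I$.

For $(\theta,t)\in I\times(0,1]$, shrink $D_\tau(\theta)$ by the factor $t$ toward its touching point with $r$. Let $Z$ be the set of $(\theta,t)$ for which the result touches $\sigma$. These copies are free and touch $r$. The set $Z$ is compact, because $r$ and $\sigma$ are disjoint. Its fiber over each $\theta$ is a nonempty interval, because the copies are nested. Thus $Z$ is connected.

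The copies realizing $C$, and those realizing another contact of $\sigma$, form two nonempty closed sets covering $Z$. These sets intersect, which proves the claim.

Now fix $C$ and the window. Apply Lemma 7 in $S\setminus\{\sigma\}$, with the marks of the two hinges of $C$, and with $E(\theta)$ the sites they see. Condition 3 follows from Lemma 8. Condition 2 holds because passes with the same $\tau$ have disjoint interiors, and $O(1)$ copies touch three given sites at generic $\theta$. Summing over $C$ and the windows gives the bound. ∎

**Trapezoids.** Let $R$ be a $j$-sample, and let $\pi$ be a pair with sites $r,b\in S$. The copies that realize $\pi$ and hit no site of $R$ form a union of closed intervals on $L_\pi(\theta)$. Each finite end is determined by a *bounding contact* of a site in $R\cup\{r,b\}$.

An interval appears, disappears, splits, merges or changes a bounding contact only when it contains an event of $R\cup\{r,b\}$. Cutting along these intervals gives the *trapezoids* of $\pi$. A trapezoid $\Delta$ has an open range of orientations. Over this range, its interval $\Delta(\theta)$ has fixed bounding contacts and contains no such event. The finite ends of $\Delta(\theta)$ trace its *boundaries*.

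Let $T_j$ be the expected number of trapezoids over all pairs, maximized over instances. The pairs with $r,b\in R$ have $O(1)$ trapezoids per free event of $R$, plus $O(k|R|)$ per window by Proposition 2. The trapezoids of $\pi$ do not depend on whether $r$ and $b$ were sampled. Therefore
$$T_j=O\big(j^2\,\mathbb E\,N(k,|R|)+jk^2n^2\big).\tag{1}$$

**Lemma 10.** *For $j\ge16$, the number of bypasses is $N_{\rm byp}=O\big((T_j+j^4N_{\rm irr})\log n\big)$.*

*Proof.* For two sites $r,b$, mark $\{r,b\}$ at the ends of the ranges of all trapezoids of their pairs. Also mark it at each irregular $R$-event involving both. By Lemma 1, the expected number of marks is $O(T_j+j^4N_{\rm irr})$.

Consider a bypass $(\tau,C,I)$ none of whose four sites is in $R$. This happens with probability at least $1/2$.

*Claim. For distinct sites $r,b$ of $\tau$, at least one of $\{r,b\}$ and $\{r,\sigma\}$ is marked in $I$.*

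Suppose not, and let $C_r,C_b\in\tau$ be their contacts. The initial event lies in a trapezoid $\Delta$ of $\{C_r,C_b\}$ and a trapezoid $\Delta'$ of $\{C_r,C\}$. Both ranges contain $I$. By continuity, $D_\tau$ stays in $\Delta$.

Let $B=D_{\{C_r,C_b,C\}}$. Then $B(\theta_0)\in\Delta\cap\Delta'$. The copy $B(\theta_1)=D_\tau(\theta_1)$ lies in $\Delta$ but not in $\Delta'$, since it misses $\sigma$. Let $\theta'<\theta_1$ be the last orientation in $I$ with $B\in\Delta\cap\Delta'$.

The copy $B(\theta')$ realizes a fourth contact $C^*$ of a site in $R\cup\{r,b,\sigma\}$. This event is regular, since there is no mark. So $C^*$ belongs to a site of $R$ and is a bounding contact of both trapezoids.

By the choice of $\theta'$, we have $g_{C^*}(B)<0$ just after $\theta'$. On the other hand, $g_{C^*}(B(\theta_1))\ge0$ because $B(\theta_1)\in\Delta$. Hence $g_{C^*}(B)$ vanishes somewhere in $(\theta',\theta_1]$. There $B$ lies on a boundary of both trapezoids, contradicting the choice of $\theta'$. This proves the claim.

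Suppose two of the three two-element sets of sites of $\tau$ are marked in $I$. Assign the bypass to their common site $r$. For each $r$, apply Lemma 7 with $E(\theta)=\{r\}$, treating a mark of $\{r,b\}$ as a mark of $b$.

Otherwise, every site $r$ of $\tau$ belongs to an unmarked two-element set. By the claim, $\{r,\sigma\}$ is then marked in $I$ for all three sites $r$. For each $\sigma$, apply Lemma 7 to these marks with $E(\theta)=\emptyset$.

In both cases condition 2 holds as in Lemma 9. Each mark is used $O(1)$ times. ∎

### 3.3 Regular events

List the contacts $C_1,\dots,C_4$ of a regular event in cyclic order of their normals. Expanding $\Phi$ along its last column gives
$$\Phi(\theta)=\sum_i a_i(\theta)\,g_{C_i}(x,\delta,\theta).$$
The cofactors $a_i$ alternate in sign, because the four polar points are in strictly convex position.

Just after the event, $\Phi\neq0$. So for one pair $\pi$ among $\{C_1,C_3\}$ and $\{C_2,C_4\}$, the other two functions are nowhere both nonnegative on $L_\pi(\theta)$. This remains true until the next zero of $\Phi$. We call $\pi$ the *closing pair* and the other two contacts the *blockers*. The slopes of the blockers have opposite signs.

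Sites $r,b$ are *$d$-aligned through* a third site $\sigma$ if some segment from $r$ to $b$ contains an endpoint of $\sigma$ and meets at most $d$ further sites. A regular event is *$d$-aligned* if the sites of its closing pair are $d$-aligned through the site of a blocker.

**Lemma 11.** *Let $d\ge2$ and fix $\sigma$. The graph of sites that are $d$-aligned through $\sigma$ can be oriented with outdegree $O(d)$.*

*Proof.* Take any $m$ sites. Rotating a line about each endpoint of $\sigma$ shows that these sites, taken alone, span $O(m)$ edges that are $0$-aligned. In a $d$-sample of them, each $d$-aligned edge becomes $0$-aligned with probability $\Omega(d^{-2})$. So they span $O(dm)$ edges. Repeatedly remove a site of minimum degree, orienting its remaining edges outward. ∎

An *exception* is an irregular $R$-event, an $R$-pass or an $R$-bypass. Put $Y=N_{\rm irr}+N_{\rm pass}+N_{\rm byp}$, and let $N_{\rm ext}$ count free extremal events. By Lemma 1, the expected numbers of exceptions and of extremal $R$-events are at most $j^4Y$ and $j^4N_{\rm ext}$.

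**Lemma 12.** *Let $j\ge16$ and $d=cj\log n$, for a large constant $c$. The number of free regular events that are not $d$-aligned is $O(T_j+j^4(Y+N_{\rm ext}))$. The number of last events among them is $O(T_j+j^4Y)$.*

*Proof.* The sets of sites properly crossed by a segment form a family of size $n^{O(1)}$, and a segment meets only $O(1)$ sites in other ways. By a union bound, with probability at least $3/4$ every segment meeting more than $d$ sites properly crosses a site of $R$. Then every chord of a copy in a trapezoid meets at most $d$ sites.

We count an event only if this holds and none of its sites is in $R$. Each event is counted with probability at least $1/2$.

Assign each counted event to a trapezoid of its closing pair whose closure contains it. At most two per trapezoid lie at the ends of its range. Among the others, let $w,w'$ be consecutive events in a trapezoid $\Delta$ of $\pi$, at orientations $\theta_0<\theta_1$. If an exception lies in $\Delta$ over $I=[\theta_0,\theta_1]$, charge $w$ to it. Suppose there is none.

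*Claim. Let $C$ be a blocker of $w$, with site $\sigma$. In $\Delta$ over $I$, every copy with $g_C=0$ realizes $C$, and every copy with $g_C<0$ hits $\sigma$.*

Follow $B=D_{\pi\cup\{C\}}$ from $w$. While in $\Delta$, it can stop realizing $C$ only at a hinge, which would be an exception. Suppose it leaves $\Delta$ through a boundary $A$. It does so at a regular event, and stays outside until $g_C(A)$ next vanishes. There are two cases.

- If $g_C(A)>0$ meanwhile, then $A$ meets $\sigma$ at that next zero, since otherwise there is a bypass.
- If $g_C(A)<0$ meanwhile, then $A$ initially hits $\sigma$. It does so until that next zero, since otherwise there is a pass.

In either case $B$ realizes $C$ if it returns during $I$. This proves the first assertion.

Now let $D\in\Delta(\theta)$ have $g_C(D)<0$, and let $D'$ be the point of $\Delta(\theta)$ nearest to $B(\theta)$. Either $D'$ realizes $C$ and no other contact of $\sigma$, or it lies on a boundary as in the second case above. So $D'$ is reached, from a copy realizing $C$, by a path in $\Delta$ of copies meeting $\sigma$. Moreover, the copies of $\Delta(\theta)$ near $D'$ with $g_C<0$ hit $\sigma$.

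If $D$ did not hit $\sigma$, then on moving from $D'$ to $D$ we would stop hitting $\sigma$ at a contact whose slope has the opposite sign to that of $C$. By Lemma 4, $w$ would be $d$-aligned. This proves the claim.

Since $w'$ is free, the functions of both blockers of $w$ are nonnegative at $w'$. As $\pi$ is the closing pair of $w$, the determinant of $w$ has a zero $\theta'\in(\theta_0,\theta_1]$. In particular, $w$ is not last.

At $\theta'$, the two functions vanish at a common point of $L_\pi(\theta')$. If that point lies in $\Delta$, the claim makes it an $R$-event with the same contacts as $w$.

Otherwise one of the functions, say $g_C$, is negative on all of $\Delta(\theta')$. Let $A$ be the boundary at which $g_C$ is largest. Then $g_C(A)$ is nonnegative at $\theta_0$ and $\theta_1$ and negative at $\theta'$, so it vanishes twice in $I$. By the claim, this gives two regular $R$-events with the same contacts.

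In both cases an extremal $R$-event lies in $\Delta$ over $I$, and we charge $w$ to it. Each object is charged $O(1)$ times, since its contacts contain $O(1)$ pairs and the intervals $I$ of one trapezoid have disjoint interiors. Only $O(1)$ events per trapezoid remain uncharged. ∎

**Lemma 13.** *Let $j\ge16$ and $d\ge2$. The number of free $d$-aligned events is $O(dT_j+j^4(Y+N_{\rm ext}))$. The number of last events among them is $O(dT_j+j^4Y)$.*

*Proof.* Take a trapezoid $\Delta$ of a pair $\pi$ with sites $\sigma,r$. Take one of the $O(d)$ sites $b\notin R$ with $r\to b$ in the graph of Lemma 11 for $\sigma$. For each contact of $b$ that extends $\pi$ to a triple $\tau$, call a maximal piece of $D_\tau$ that lies in $\Delta$ and realizes $\tau$ an *arc*.

We first count arcs. For fixed $(\Delta,b)$, at most two begin where $\Delta$ begins, since the copies on $L_\pi(\theta)$ that meet $b$ form an interval. Every other arc begins at an irregular $R$-event, or at a regular event where a boundary $A$ of $\Delta$ touches $b$.

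Consider two consecutive orientations at which $A$ touches $b$. Suppose the first is a regular event with a contact $C$ of $b$, and $C$ is not realized at the second. If $A$ hits $b$ in between, we have a pass. Otherwise $g_C(A)$ is initially positive and finally negative, and its first zero ends a bypass.

Thus the contact of $b$ stays the same between exceptions, and it is realized at most three times. Each exception arises for $O(1)$ choices of $(\Delta,b)$. The expected number of arcs is therefore $O(dT_j+j^4Y)$.

Let $w$ be a free $d$-aligned event with no site in $R$, which holds with probability at least $1/2$. Let $\tau$ consist of its closing pair and a blocker through whose site it is aligned. Apart from two events per trapezoid, $w$ lies on an arc of $\tau$. Let $C$ be its other blocker, with site $q$. Just after $w$, the copy $D_\tau$ hits $q$.

If another such event follows on the same arc, $D_\tau$ stops hitting $q$ by then. If it first stops at a contact other than $C$, charge $w$ to the resulting pass. Otherwise it stops at an $R$-event with the same contacts as $w$. Then $w$ is not last, and we charge it to whichever of the two is extremal. Each object is charged $O(1)$ times, and one event per arc remains. ∎

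**Theorem 14.** *For every $\varepsilon>0$, the number of combinatorial changes to $\mathsf{eDT}_\theta$ during a full rotation of a convex $k$-gon in a polygonal domain of size $n$ is $O(k^2n^{2+\varepsilon})$. The constant depends only on $\varepsilon$.*

*Proof.* Let $\alpha$ be the infimum of the exponents $a$ for which $N(k,n)=O(k^2n^a)$, uniformly in $k$ and $n$. By Corollary 6, $\alpha\le4$. Suppose $\alpha>2$. Call a function of $(k,n)$ *small* if it is $O(k^2n^a)$ for some $a<\alpha$. A small function stays small when multiplied by a sufficiently small power of $n$.

Let $j=16n^\gamma$ with $0<\gamma<\min(1,\alpha-2)$. For every $\eta>0$, equation (1) gives
$$T_j=O\big(k^2n^{\alpha+\eta-\gamma(\alpha-2)}+k^2n^{2+\gamma}\big).$$
So $T_j$ is small for every such fixed $\gamma$, however close to zero.

By Lemmas 5 and 9, $N_{\rm irr}$ and $N_{\rm pass}$ are small. Choosing $\gamma$ so that $j^4N_{\rm irr}$ is small, Lemma 10 shows that $N_{\rm byp}$ is small. Hence $Y$ is small.

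Next choose $j_1=16n^{\gamma_1}$ so that $j_1^4Y$ is small. Then choose $j_2=16n^{\gamma_2}$, with $0<\gamma_2\le\gamma_1$, so that $dT_{j_1}$ is small for $d=cj_2\log n$. Lemma 13 with $j_1$ and Lemma 12 with $j_2$ show that the number of free last events is small. Reflecting the plane exchanges first and last, so $N_{\rm ext}$ is small.

Repeat the previous paragraph with $Y+N_{\rm ext}$ in place of $Y$, using the bounds for all regular events. It follows that $N$ is small, contradicting the definition of $\alpha$. ∎

Proposition 3 now gives the following.

**Corollary 15.** *A largest similar copy of $P$ in $Q$ can be found deterministically in $O(k^2n^{2+\varepsilon})$ time and $O(kn)$ space.*

### 3.4 Point obstacles

For points, all contacts become linear after a change of coordinates, as in [1]. This lets us delete one site at a time, in the manner of Tagansky [18].

**Theorem 16.** *For $n$ point obstacles there are $O(k^2n^2\beta(n)\log^2n)$ combinatorial changes. The algorithm then takes $O(k^2n^2\beta(n)\log^3n)$ time.*

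*Proof.* A *gap* of two points $r,b$ is a maximal interval of a window on which no free copy touches both. Homothets of a convex polygon are pseudodisks. So for generic $\theta$, the copies touching $r$ and $b$ can be ordered with one cap growing and the other shrinking. It follows that every free regular event begins a gap of the sites of its closing pair. It also follows that, at a generic orientation in a gap, at most two points suffice to obstruct all these copies.

Call a gap *critical for $q$* if deleting the third point $q$ removes it entirely. A gap is critical for at most two points. We claim that there are $O(N_{\rm irr}\log n+n^2)$ critical gaps.

Discard those that reach a window end or begin at an irregular event. Any other gap critical for $q$ begins at a regular event with closing pair $\pi$ and a blocker $C=(q,e)$. Starting there, follow the end $A(\theta)$, on the side of the other blocker, of the interval of $L_\pi(\theta)$ that is free in $S\setminus\{q\}$. Stop at an irregular event, or when $A$ ceases to hit $q$.

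By criticality, the interval cannot vanish at a regular event before we stop. We stop by the end of the gap, because $A$ has the smallest cap on the side of $q$ among the available copies. An irregular stopping event hits at most one point. Lemma 1 with $j=2$ bounds the number of these by $O(N_{\rm irr})$, and each ends $O(1)$ such paths.

Otherwise we stop at a contact $(q,e')$. Measure $\theta$ from the middle of the window, and let $y$ be $x$ rotated by $-\theta$. Every contact function, divided by $\cos\theta$, is affine in $(y/\cos\theta,\ \delta/\cos\theta,\ \tan\theta)$. In these coordinates $A$ is a convex chain, along which $g_C/\cos\theta$ is concave. This function starts at zero and becomes negative, so it cannot vanish again. Thus $e'\ne e$.

The rays from $r$ and from $b$ through $q$ leave $A(\theta)$ on the same side of the chord. Both exit points move continuously from $e$ to $e'$, so they both visit some vertex $v$. Shrinking toward $r$ or $b$ at those moments shows that the hinge $(q,v)$ sees both $r$ and $b$ during the gap. Apply Lemmas 8 and 7 to each hinge, in $S\setminus\{q\}$, with $m=2$ and $E(\theta)$ the site the hinge sees. This proves the claim.

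Let $G(n)$ be the maximum number of gaps. A gap not critical for a third point $q$ contains a gap of $S\setminus\{q\}$. Summing over $q$ gives
$$(n-2)G(n)\le nG(n-1)+O(k^2n^2\beta(n)\log n).$$
Divide by $n(n-1)(n-2)$ and sum to obtain $G(n)=O(k^2n^2\beta(n)\log^2n)$. Lemma 5 and Proposition 3 complete the proof. ∎

### 3.5 A lower bound

The following construction is in the spirit of the $\Omega(k^2n^2)$ bound for rigid placements [12].

**Theorem 17.** *For all sufficiently large $k$ and $n$, there are instances with $\Omega(k^2n^2)$ combinatorial changes, even with point obstacles.*

*Proof.* Let $m,\ell\ge3$ and $\varphi=\pi/(4m)$. Let $P^0$ be the convex hull of the origin and the points of the unit circle at angles $0,\varphi,\dots,m\varphi$. Place obstacles $p_t$ on the unit circle at angles $t\varphi/\ell$, for $0\le t<\ell$.

Consider the $\ell(m-1)$ orientations $t\varphi/\ell-i\varphi$, where $1\le i<m$. At such an orientation, a copy growing with its apex at the origin touches $p_t$ strictly before the other obstacles. Consecutive orientations have different values of $t$.

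Add $\ell$ obstacles on the vertical axis, very close to the origin. Obtain $P$ by replacing the apex with a convex chain of $m$ vertices whose diameter is much smaller than the spacing of the new obstacles.

Pin any new vertex at any new obstacle. Throughout our range of orientations, the copy extends to the right and misses the other new obstacles. By continuity, it still touches $p_t$ first at each listed orientation. Between two consecutive ones there is therefore a free event with this hinge and two other obstacles, which is a combinatorial change.

This gives at least $m\ell(\ell(m-1)-1)$ changes with $2m+1$ vertices and $2\ell$ points. The argument is stable under perturbation to general position. ∎

## 4 The number of critical orientations for four contacts

It remains to bound the number of zeros of $\Phi$. For two side contacts and two corner contacts, the bound in [9] is four. Our argument needs three.

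| (side contacts, corner contacts) | $(4,0)$ | $(3,1)$ | $(2,2)$ | $(1,3)$ | $(0,4)$ |
|---|---|---|---|---|---|
| Zeros in an interval shorter than $\pi$ | 1 | 2 | 3 | 2 | 1 |

**Lemma 18.** *For the contacts of a regular event, the number of zeros of $\Phi$ is at most the value in the table.*

*Proof.* All entries of the determinant are homogeneous forms in $(\cos\theta,\sin\theta)$. Their degrees are $(1,1,0,1)$ in a corner row and $(0,0,1,0)$ in a side row. Multiplying by $\cos^2\theta+\sin^2\theta$ raises a degree by two without changing the value.

Use the Laplace expansion along the first two columns. For two rows of the same kind, the minor in the first two columns is constant, since rotation preserves determinants. Their minor in the last two columns is linear. For two rows of different kinds, the first minor is linear and the last is a quadratic form.

Hence $\Phi$ is a linear form for types $(4,0)$ and $(0,4)$, a quadratic form for types $(3,1)$ and $(1,3)$, and a cubic form for type $(2,2)$. By transversality it is not identically zero. A nonzero form of degree $t$ has at most $t$ zeros in an interval shorter than $\pi$. ∎
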